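\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathbb{F}_N}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\Ana}{\mathcal{A}_{na}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Weak attraction and free subgroups]{Weak attraction for arbitrary elements of $\Out(\F)$ and free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $\phi,\psi\in\Out(\F)$ with $N\geq3$, we determine exactly when high powers of $\phi$ and $\psi$ generate a free group of rank two in which every element not conjugate to a power of a generator is fully irreducible. This happens if and only if $\phi$ and $\psi$ have infinite order, no common power and no common periodic proper free factor. These elements are all hyperbolic if and only if there is also no common periodic conjugacy class. Nothing is assumed about growth or laminations. The construction works for any finite number of generators, and a cyclically reduced word with $n\geq2$ syllables has translation length at least $n/(4N+4)$ in the free factor graph. The main tool is a weak attraction theorem that holds for every outer automorphism, including the polynomially growing ones.
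\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group of rank $N\geq3$. An element of $\Out(\F)$ is \emph{fully irreducible} if no proper free factor is periodic under it, and \emph{hyperbolic} if no nontrivial conjugacy class is. (Free factors are nontrivial and are taken up to conjugacy.) A standard way to produce such elements is to multiply high powers of simpler ones. The main theorem of Ghosh \cite{Gh13} does this for exponentially growing $\phi,\psi$ with no common periodic free factor. It requires dual lamination pairs that are attracted to each other, fill together, satisfy a geometricity condition, and have mutually malnormal nonattracting subgroup systems.

We replace these hypotheses by conditions that are plainly necessary.

\begin{definition}
Two elements $\phi,\psi\in\Out(\F)$ are \emph{independent} if they have infinite order, no nonzero power of $\phi$ is a power of $\psi$, and no proper free factor is periodic under both.
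\end{definition}

\begin{theorem}\label{iff}
For $\phi,\psi\in\Out(\F)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ and $\psi$ are independent.
\item[(b)] For all sufficiently large $m,n$, the group $\langle\phi^m,\psi^n\rangle$ is free of rank two, and each of its elements that is not conjugate in it to a power of a generator is fully irreducible.
\item[(c)] The conclusion of \textup{(b)} holds for some $m,n\geq1$.
\end{enumerate}
The equivalence persists if we add ``and have no common periodic conjugacy class'' to \textup{(a)}, and ``and hyperbolic'' to \textup{(b)} and \textup{(c)}.
\end{theorem}

This follows from our main theorem, which allows more generators and is quantitative. Let $d$ be the metric of the free factor graph $\FF$, and let $A_*$ be the vertex generated by an element of a fixed basis.

\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_k\in\Out(\F)$ be pairwise independent, $k\geq2$. There is $M$ such that the following hold for every product
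\[
\xi=\phi_{i_n}^{m_n}\cdots\phi_{i_1}^{m_1},\qquad i_t\neq i_{t+1},\quad |m_t|\geq M .
\]
\begin{enumerate}
\item $d(A_*,\xi A_*)\geq (n-3)/(4N+4)$.
\item If $n\geq2$ and $i_n\neq i_1$, then $\xi$ is fully irreducible, with translation length at least $n/(4N+4)$ in $\FF$.
\item In the situation of \textup{(2)}, $\xi$ is hyperbolic unless every two cyclically consecutive $\phi_{i_t},\phi_{i_{t+1}}$ have a common periodic conjugacy class.
\end{enumerate}
In particular $\langle\phi_1^{m_1},\dots,\phi_k^{m_k}\rangle$ is free of rank $k$ whenever all $|m_i|\geq M$.
\end{theorem}

Several special cases of Theorem \ref{iff} were known. Fully irreducible generators were treated by Bestvina--Feighn--Handel \cite{BFH97} and Kapovich--Lustig \cite{KL10}, and Dehn twists by Clay--Pettet \cite{CP10} and G\"ultepe \cite{Gu}. Taylor \cite{Ta14} treated generators that restrict to fully irreducible automorphisms of a filling pair of free factors. Ghosh \cite{Gh18} gave a relative version of \cite{Gh13}, again for exponentially growing generators. For independent hyperbolic generators, Ghosh--G\"ultepe \cite{GG} proved that high powers generate a free group with hyperbolic extension. Bering \cite{Be19} and Seo \cite{Seo} construct free and right-angled Artin groups from twists. For a general independent pair, the theorem of Handel--Mosher \cite{HM20} (see also Horbez \cite{Ho16}) gives \emph{some} fully irreducible element in the group they generate, and we use that theorem.

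One motivation in \cite{Gh13} is convex cocompactness. When all the $\phi_i$ are reducible, Theorem \ref{main} gives a quasi-isometric embedding of the coned-off Cayley graph into $\FF$ (Corollary \ref{cc}). This parallels the reducibly geometrically finite subgroups of mapping class groups constructed in \cite{ABD}.

The difficulty is that polynomial growth provides no attracting neighborhoods. A segment that grows only linearly might be worn away by cancellation from the rest of a line. Theorem \ref{WAT} shows that this does not happen to long segments of a minimal lamination that is not periodic. The pingpong with long segments and the use of long edges in Stallings graphs come from \cite{HM20,Gh13}. The Lipschitz function used to bound distances is modeled on the nesting argument of Masur--Minsky \cite{MM99} and the projections of Bestvina--Feighn \cite{BF14}.

Our constant $M$ depends on the generators. We do not settle the question, raised in \cite{Gh13}, of whether it can be chosen to depend only on $N$.

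\section{Preliminaries}

\subsection{Weak topology}
Let $F$ be a free group of finite rank, with a basis and Cayley tree $T$. A \emph{line} is a bi-infinite geodesic of $T$, or its $F$-orbit, which we view as a bi-infinite reduced word. A \emph{segment} of a line, or of a set of lines, is a finite subword. Containment of words is understood up to inversion, and segments are \emph{disjoint} if they share no edge. The sets of lines containing a given word form a basis for the weak topology on the compact space of lines. A line is a \emph{limit} of a sequence of words or lines if each of its segments occurs in infinitely many of them.

A nontrivial conjugacy class, or \emph{circuit}, $c$ determines a periodic line, whose segments we call segments of $c$. We write $|c|$ for the cyclic length. A \emph{subword} of $c$ is a segment of length at most $|c|$, and a \emph{period} is one of length $|c|$.

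A \emph{lamination} is a nonempty closed set of lines. It is \emph{minimal} if every leaf is dense. Every lamination contains a minimal one. If $L$ is minimal, each segment of $L$ occurs in all sufficiently long segments of $L$. So minimal laminations that share arbitrarily long segments are equal.

Suppose $F$ has rank at least two. Following \cite{HM20}, for $\Phi\in\Aut(F)$ and a segment $p\subset T$ let $\Phi_{\#\#}(p)$ be the possibly empty segment formed by the edges common to all lines $\Phi(\ell)$ with $\ell\supset p$.

\begin{lemma}\label{sharp}
\begin{enumerate}
\item $\Phi_{\#\#}$ preserves inclusions, and $\Phi_{\#\#}(gp)=\Phi(g)\Phi_{\#\#}(p)$.
\item $\Psi_{\#\#}(\Phi_{\#\#}(p))\subset(\Psi\Phi)_{\#\#}(p)$.
\item Disjoint segments of a line have disjoint images under $\Phi_{\#\#}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items are immediate. For (3), let the line have ends $X,Y$, and let a ray to $Z$ branch off between the two segments. The images lie in $\Phi(X,Y)\cap\Phi(X,Z)$ and $\Phi(X,Y)\cap\Phi(Z,Y)$, which share no edge.
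\end{proof}

By (1), the word $\phi_{\#\#}(p)$ is defined for a word $p$ and an outer class $\phi$.

\subsection{Free factors}
The vertices of $\FF$ are the proper free factors of $\F$, and edges are given by inclusion. This graph is connected. A line or circuit is \emph{simple} if it is carried by a proper free factor. Call a circuit \emph{short} if it has length at most $2N$ in some basis of $\F$. For example, the boundary of a compact surface with one boundary component and fundamental group $\F$ is short.

\begin{lemma}\label{white}
Let $c$ be a circuit in $\F$ that is not simple.
\begin{enumerate}
\item $c$ is not a limit of simple lines.
\item If $c$ is a limit of short circuits, then one of them defines the same line as $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Simple lines are limits of simple circuits. In a basis minimizing $|c|$, the Whitehead graph of $c$ is connected and has no cut vertex. The same then holds for any circuit containing all segments of $c$ of length two, so such a circuit is not simple \cite{St99}.

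(2) Choose short circuits $z_j$ containing longer and longer segments of $c$. If $|z_j|$ is bounded, we are done. Otherwise arbitrarily long segments of $c$ are subwords of the $z_j$. This contradicts (1), once we show that a short circuit $z$ has a period made of at most $10N$ segments of primitive circuits.

Let $z$ have length at most $2N$ in the basis $b_1,\dots,b_N$, and let $o\in T$ lie on the axis of $b_1$. The path from $o$ to the axis of $b_i$ consists of a segment of the axis of $b_1$, possibly followed by the bridge between the two axes. That bridge lies on the axis of the primitive element $b_1b_i$. So $[o,b_io]$ consists of at most five segments of primitive circuits. Hence $[o,zo]$, which contains a period of $z$, consists of at most $10N$.
\end{proof}

\subsection{Train track maps}
Each $\phi\in\Out(F)$ has a rotationless power, and this power fixes every $\phi$-periodic conjugacy class. A rotationless $\phi$ is represented by a CT $f:G\to G$, which can be chosen to realize a given invariant free factor system by a filtration element \cite[Theorem 4.28]{FH11}. We write $f_\#$ for the tightened image, and a dot for a splitting. The following facts are from \cite[\S4]{FH11} and \cite[\S\S3.1, 4.2]{BFH00}.

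\begin{lemma}\label{CT}
Let $f:G\to G$ be a CT representing $\phi$.
\begin{enumerate}
\item Each stratum is a zero, EG or NEG stratum, and the top one is not a zero stratum. An NEG stratum is one edge $E$ with $f(E)=E\cdot u$, where $u$ is trivial or a completely split closed path of lower height. No $\phi$-periodic free factor system lies strictly between those of consecutive filtration elements.
\item If $\sigma$ is a circuit or a path with endpoints at vertices, then $f^m_\#(\sigma)$ is completely split for large $m$. The terms of a complete splitting are edges of EG or NEG strata, indivisible Nielsen paths, exceptional paths and taken paths in zero strata. An exceptional path and its iterates have the form $Ew^a\bar E'$, where $w$ is a closed Nielsen path and $f(E)=E\cdot w^b$. The image of a taken path is completely split of lower height.
\item Let $H$ be an EG stratum with attracting lamination $\Lambda$. The terms of the height of $H$ are edges and Nielsen paths, and all their iterates begin and end with edges of $H$. The iterates of an edge of $H$ are segments of $\Lambda$, and their maximal subpaths of lower height are iterates of finitely many completely split paths of lower height. Each leaf of $\Lambda$ that crosses $H$ is dense in $\Lambda$, and $\Lambda$ is not a circuit.
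\item There is a segment $\beta$ of $\Lambda$, with a distinguished edge in $H$, such that every path or line containing $\beta$ splits at the endpoints of that edge.
\end{enumerate}
\end{lemma}

\subsection{Nonattracting subgroup system}

\begin{lemma}[{\cite[Part III, Definitions 1.2, Theorems F and H]{HM20}}]\label{HM}
Let $\phi^{\pm1}$ be rotationless. Suppose that the top stratum of a CT for $\phi$ is EG, with dual lamination pair $\Lambda^\pm$, and let $\mathcal F$ be the free factor system of the lower strata.
\begin{enumerate}
\item The nonattracting subgroup system $\Ana$ is malnormal. It equals $\mathcal F$ or $\mathcal F\cup\{[\langle\rho\rangle]\}$, where $\rho$ is a circuit fixed by $\phi$.
\item A line $\ell$ not carried by $\Ana$ is weakly attracted to $\Lambda^+$ under $\phi$ or to $\Lambda^-$ under $\phi^{-1}$.
\item For such $\ell$ and any neighborhoods $V^\pm$ of generic leaves of $\Lambda^\pm$, either $\ell\in V^-$ or some positive $\phi$-iterate of $\ell$ lies in $V^+$.
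\end{enumerate}
\end{lemma}

\begin{lemma}\label{iwip}
\begin{enumerate}
\item \textup{\cite{HM20,Ho16}} A subgroup of $\Out(\F)$ either contains a fully irreducible element or virtually fixes a proper free factor.
\item \textup{\cite[Theorem 2.14]{BFH97}} The attracting lamination of a fully irreducible element has virtually cyclic stabilizer.
\item \textup{\cite[Theorem 4.1]{BH92}} If a fully irreducible element has a periodic conjugacy class, then a power of it is induced by a pseudo-Anosov homeomorphism of a compact surface with one boundary component. Its periodic classes are the powers of the boundary.
\end{enumerate}
\end{lemma}

\section{Weak attraction theorem}

In this section $F$ has arbitrary finite rank, and $\Phi\in\Aut(F)$ represents $\phi\in\Out(F)$.

\subsection{Limits of iterates}

\begin{lemma}\label{limits}
There is a finite set $\M(\phi)$ of $\phi$-periodic minimal laminations, each a simple circuit or an attracting lamination of $\phi^{\pm1}$, with the following property. For every circuit $c$ and every $r$ there is $R$ such that each subword of length $R$ of each $\phi^m(c)$, $m\in\mathbb Z$, contains a segment of length $r$ of a member of $\M(\phi)$.
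\end{lemma}

\begin{proof}
We may assume that $F$ has rank at least two, that $\phi$ is rotationless with CT $f$, and that $m\geq0$. Let $L$ be a minimal lamination such that arbitrarily long segments of $L$ are subwords of the $\phi^m(c)$. By compactness it is enough to show that $L$ belongs to a finite list of the stated kind, independent of $c$.

Some iterate of $c$ is completely split, so the iterates of one of its terms contain arbitrarily long segments of $L$. Among all terms of complete splittings with this property, choose $\sigma$ of least height. It is not a Nielsen path, and by minimality it is not a taken path. If it is exceptional, then $L$ is the circuit $w$ of Lemma \ref{CT}(2), which is simple and is determined by an NEG edge.

Suppose $\sigma$ is an NEG edge $E$. Then
\[
f^m_\#(E)=E\cdot u\cdot f_\#(u)\cdots f_\#^{m-1}(u).
\]
By minimality, the segments of $L$ in the paths $f^j_\#(u)$ have bounded length. So the lengths of these paths do not tend to infinity, and their sequence is eventually periodic. Thus $L$ is a $\phi$-periodic circuit determined by $E$. It misses $E$, so it is simple.

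Finally suppose $\sigma$ is an edge of an EG stratum $H$ with lamination $\Lambda$. Then $L\subset\Lambda$. By minimality and Lemma \ref{CT}(3), $L$ crosses $H$, and so $L=\Lambda$.
\end{proof}

Call a family of reduced words \emph{$L$-bounded} if the segments of $L$ that they contain have bounded length. Products of boundedly many words from $L$-bounded families form an $L$-bounded family. Right multiplication by a word from an $L$-bounded family moves the projection of a point of $T$ to any leaf of $L$ by a bounded amount.

For $u\in F$ and $m\geq0$ put
\[
W_m(u)=\Phi^{-1}(u)\,\Phi^{-2}(u)\cdots\Phi^{-m}(u).
\]

\begin{lemma}\label{W}
Let $L$ be a minimal lamination that is not $\phi$-periodic. For each $u\in F$, the families $\{W_m(u)\}_{m\geq0}$ and $\{\Phi^{-m}(u)\}_{m\geq0}$ are $L$-bounded.
\end{lemma}

\begin{proof}
Extend $\Phi^{-1}$ to an automorphism $\Theta$ of $F*\langle\tau\rangle$ by $\Theta(\tau)=\tau\Phi^{-1}(u)$. Then $\Theta^m(\tau)=\tau W_m(u)$. If the first family were not $L$-bounded, Lemma \ref{limits} would make $L$ periodic under $\Theta$, hence under $\phi$. For the second family, use $\Phi^{-m}(u)=W_{m-1}(u)^{-1}W_m(u)$.
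\end{proof}

\subsection{Stable laminations}
For an oriented line $\ell\subset T$ and $x,y\in F$, let $\delta_\ell(x,y)$ be the signed distance along $\ell$ from the projection of $x$ to the projection of $y$.

\begin{definition}
A minimal lamination $L$ is \emph{$\Phi$-stable} if for every $D$ there is $C$ such that, for all oriented leaves $\ell\subset T$ and all $x,y\in F$,
\[
\delta_\ell(x,y)\geq C\quad\Longrightarrow\quad\delta_{\Phi^m\ell}(\Phi^mx,\Phi^my)\geq D\ \text{ for all } m\geq0 .
\]
\end{definition}

By bounded cancellation, stability does not depend on the basis. It can also be tested in the universal cover of any marked graph, using the orbit of a vertex. For the same reason, $\Phi$ and its positive powers have the same stable laminations.

If $L$ is not $\phi$-periodic, its stability does not depend on the lift of $\phi$ either. Indeed, let $\Psi(x)=v^{-1}\Phi(x)v$ and $v_m=\Phi^{m-1}(v)\cdots\Phi(v)v$. Then
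\[
\Psi^m(x)=v_m^{-1}\,\Phi^m\big(xW_m(v)\big),\qquad \Psi^m(\ell)=v_m^{-1}\,\Phi^m(\ell),
\]
and Lemma \ref{W} applies.

\begin{proposition}\label{stable}
A minimal lamination $L$ that is not $\phi$-periodic is $\Phi$-stable.
\end{proposition}

We will argue by induction on the rank. In rank one there is no such $L$. In higher rank we fix the following notation.

Pass to a power so that $\phi^{\pm1}$ are rotationless. Let $f:G\to G$ be a CT for $\phi$ with top stratum $H$. Let $G^-$ be the filtration element below $H$, and $\mathcal F$ its free factor system. Choose a CT $f'$ for $\phi^{-1}$ that realizes $\mathcal F$. By Lemma \ref{CT}(1), $\mathcal F$ is also the system below the top stratum of $f'$. If $H$ is EG with lamination $\Lambda^+$, then the dual lamination $\Lambda^-$ is not carried by $\mathcal F$, so it belongs to the top stratum of $f'$. Finally replace $\phi,f,f'$ by a common iterate, so that periodic vertices and the components of $\mathcal F$ are fixed. The facts we use about $f$ and $f'$ pass to iterates.

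If $H$ is an NEG edge, collapse the components of the preimage of $G^-$ in $\widetilde G$ to obtain a tree $S$. Since $f(E)=E\cdot u$, every lift of $f$ induces an automorphism of $S$.

The inductive step rests on the next lemma. Let $[P]\in\mathcal F$, choose $\Phi$ with $\Phi(P)=P$, and use a basis of $F$ that extends a basis of $P$. For $x$ in $F$ or in $\partial F\setminus\partial P$, let $\pi(x)\in P$ be the longest prefix of $x$ that lies in $P$.

\begin{lemma}\label{exit}
If $L$ is minimal and not $\phi$-periodic, then the words
\[
\pi(x)^{-1}\,\Phi^{-m}\big(\pi(\Phi^mx)\big),\qquad x\in F,\ m\geq0,
\]
form an $L$-bounded family.
\end{lemma}

\begin{proof}
For $x\in P$ the word is trivial. For $x\notin P$, any $X\in x\,\partial P$ satisfies $\pi(\Phi^tX)=\pi(\Phi^tx)$ for all $t$. So it suffices to treat points $X$ of $\Omega=\partial F\setminus\partial P$. The group $P$ acts cocompactly on $\Omega$.

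For $u\in P$, a \emph{$u$-orbit} is a sequence in $P$ with $e_{t+1}=\Phi(e_t)u$. Call $X$ \emph{forward $(u,D)$-regular} if some $u$-orbit satisfies $|e_t^{-1}\pi(\Phi^tX)|\leq D$ for all $t\geq0$. Define \emph{backward $(u,D)$-regular} in the same way with $t\leq0$. Both properties are invariant under $P$.

\smallskip
\emph{Claim. There is a finite set of pairs $(u,D)$ such that every $X\in\Omega$ is forward or backward regular for one of them.}
\smallskip

Let $\widetilde G_P$ be the component of the preimage of $G^-$ stabilized by $P$. It is preserved by the lift $\tilde f$ corresponding to $\Phi$. A ray from $\widetilde G_P$ to $X$ leaves $\widetilde G_P$ at a vertex, the \emph{exit vertex} of $X$. By cocompactness, this vertex is at bounded distance from $\pi(X)\tilde v$, for any fixed vertex $\tilde v$ of $\widetilde G_P$.

Suppose $H$ is an NEG edge. The oriented edges leaving $\widetilde G_P$ form one or two free $P$-orbits, and the automorphism of $S$ preserves each orbit. So it sends a representative $\epsilon$ to $u\epsilon$ for some $u\in P$. If $X$ leaves through $e_0\epsilon$, then $\Phi^tX$ leaves through $e_t\epsilon$, where $(e_t)$ is a $u$-orbit. This proves the claim in the NEG case.

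Suppose $H$ is EG. By cocompactness it is enough to find, for each $X$, a neighborhood whose points are all regular for one pair $(u,D)$. Fix $Y\in\partial P$. Since $\Ana$ is malnormal and has $[P]$ as a component, it does not carry the line $(Y,X)$. By Lemma \ref{HM}(2), this line is attracted to $\Lambda^+$ or to $\Lambda^-$.

Assume the former. For some $a$, the line $\Phi^a(Y,X)$ contains a copy of the segment $\beta$ of Lemma \ref{CT}(4). The line $\Phi^a(Y,X')$ contains the same copy for all $X'$ near $X$. Let $\sigma$ be the subpath from the exit vertex to the end of the distinguished edge of $\beta$. These lines all split at the end of $\sigma$, and the iterates of the distinguished edge end in $H$. Hence, for all $j\geq0$, the exit vertex of $\Phi^{a+j}X'$ is the point where $\tilde f^j_\#(\sigma)$ leaves $\widetilde G_P$.

For large $j$ this path is completely split, and its first edge in $H$ begins a term. By Lemma \ref{CT}(3), from then on the exit vertex moves by $\tilde f$. So it eventually projects to a fixed vertex of $G$. Choose a lift $\tilde v\in\widetilde G_P$ of that vertex and write $\tilde f(\tilde v)=u\tilde v$. For large $t$, the exit vertex of $\Phi^tX'$ is $e_t\tilde v$, where $(e_t)$ is a $u$-orbit independent of $X'$. Extend this orbit back to $t=0$, and shrink the neighborhood so that $\pi(\Phi^tX')$ is constant for each of the finitely many remaining $t$. All its points are then forward $(u,D)$-regular for one $D$.

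If the line is attracted to $\Lambda^-$, the same argument with $f'$ gives backward regularity, since $e_{t-1}=\Phi^{-1}(e_t)u'$ is equivalent to $e_t=\Phi(e_{t-1})\Phi(u')^{-1}$. The claim follows.

\smallskip
Now fix $X$ and $m\geq1$. Let $t_0\in[0,m]$ be the first time at which $\Phi^{t_0}X$ is forward regular, and assume for the moment that $t_0$ exists and is positive. Then $\Phi^{t_0-1}X$ is backward regular. So $\pi(\Phi^tX)$ stays uniformly close to a $u$-orbit $(e_t)$ for $t<t_0$, and to a $u'$-orbit $(e'_t)$ for $t\geq t_0$. By bounded cancellation,
\[
e_0=\pi(X)v_1,\qquad e'_{t_0}=\Phi(e_{t_0-1})v_2,\qquad \pi(\Phi^mX)=e'_mv_3,
\]
where $u,u',v_1,v_2,v_3$ lie in a finite set independent of $X$ and $m$. Along a $u$-orbit we have $\Phi^{-b}(e_b)=\Phi^{-a}(e_a)W_a(u)^{-1}W_b(u)$ for $0\leq a\leq b$. Therefore
\[
\pi(X)^{-1}\Phi^{-m}\big(\pi(\Phi^mX)\big)
=v_1\,W_{t_0-1}(u)\,\Phi^{-t_0}(v_2)\,W_{t_0}(u')^{-1}W_m(u')\,\Phi^{-m}(v_3).
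\]
If $t_0$ is zero or does not exist, a single orbit covers $[0,m]$ and the product is shorter. Lemma \ref{W} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Suppose first that $L$ is not carried by $\mathcal F$. Choose $\Phi$ so that $\tilde f$ fixes a vertex $\tilde v$, and test stability in $\widetilde G$ on the orbit of $\tilde v$.

If $H$ is an NEG edge, the leaves of $L$ cross it with bounded gaps. A path that follows a leaf for a long distance therefore shares many oriented edges of $S$ with it. The automorphism of $S$ preserves the number of shared edges, so $L$ is stable.

If $H$ is EG, then $L$ is not carried by $\Ana$, because it is not the periodic circuit $\rho$. Also $L$ does not contain $\Lambda^-$, since it would then equal $\Lambda^-$ and be periodic. By Lemma \ref{HM}(3), $\beta$ is a segment of the minimal lamination $\phi^a(L)$ for some $a$, so it occurs there with bounded gaps. If a path follows a leaf of $L$ for a long distance, their images follow each other for a long distance up to time $a$, by bounded cancellation. At time $a$ they share many disjoint copies of $\beta$. Both split at each distinguished edge, so at all later times they share at least as many oriented edges. Again $L$ is stable.

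Now suppose that $L$ is carried by $[P]\in\mathcal F$, and use the notation of Lemma \ref{exit}. By induction, $L$ is stable for $\Phi|_P$. By equivariance we need only consider leaves $\ell$ in the Cayley tree of $P$. Given $x,y\in F$ and $m\geq0$, put
\[
x'=\Phi^{-m}\big(\pi(\Phi^mx)\big),\qquad y'=\Phi^{-m}\big(\pi(\Phi^my)\big).
\]
These lie in $P$. The points $x$ and $\pi(x)$ have the same projection to $\ell$, so by Lemma \ref{exit} the difference $\delta_\ell(x,y)-\delta_\ell(x',y')$ is uniformly bounded. On the other hand,
\[
\delta_{\Phi^m\ell}(\Phi^mx,\Phi^my)=\delta_{\Phi^m\ell}(\Phi^mx',\Phi^my').
\]
So stability in $P$ gives stability in $F$.
\end{proof}

\subsection{Weak attraction theorem}

\begin{theorem}\label{WAT}
Let $\phi\in\Out(F)$, and let $L$ be a minimal lamination that is not $\phi$-periodic. There are a segment $p$ of $L$ and a circuit $z$ with the following properties.
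\begin{enumerate}
\item For all $m\in\mathbb Z$, the word $\phi^m_{\#\#}(p)$ contains a period of $\phi^m(z)$.
\item Given $r$ and $K$, if $|m|$ is large enough then every period of $\phi^m(z)$ contains $K$ disjoint segments of length $r$ of members of $\M(\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{stable} to $\Phi$ and $\Phi^{-1}$ with $D=1$. Let $u$ be a segment of a leaf $\ell\subset T$ that is longer than both resulting constants. Consider the two sets of vertices that project to $\ell$ at or beyond the two ends of $u$. For each $m\in\mathbb Z$, every projection to $\Phi^m\ell$ of the image of the first set precedes every projection of the image of the second. So an edge of $\Phi^m\ell$ separates the two images, and $\Phi^m_{\#\#}(u)\neq\emptyset$.

By minimality, after inverting $u$ if necessary, $L$ has a segment $p=uwu$. Let $z=uw$. The axis of $z$ contains $p$, and $p$ contains both $u$ and its translate by $z$. Hence $\Phi^m_{\#\#}(p)$ lies on the axis of $\Phi^m(z)$ and contains an edge together with its translate by $\Phi^m(z)$. This proves (1).

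We claim that $u$ and $w$ can be chosen so that $z$ is not $\phi$-periodic. Otherwise we obtain circuits $z_j=u_jw_j$ with $|u_j|\to\infty$, all fixed by one rotationless power of $\phi$. Every segment of $z_j$ of length at most $|u_j|$ is a segment of $L$. So the set of limits of $(z_j)$ is contained in $L$, and equals $L$ by minimality. This set is invariant under the rotationless power, a contradiction.

For such $z$ we have $|\phi^m(z)|\to\infty$ as $|m|\to\infty$, and (2) follows from Lemma \ref{limits}.
\end{proof}

\section{Pingpong argument}\label{pp}

\begin{lemma}\label{common}
Let $\phi,\psi\in\Out(\F)$ be independent. A minimal lamination $L$ that is periodic under both is a circuit that is not simple. It is the boundary of a surface with one boundary component and fundamental group $\F$.
\end{lemma}

\begin{proof}
Choose $q\geq1$ so that $\langle\phi^q,\psi^q\rangle$ preserves $L$. By Lemma \ref{iwip}(1), this group contains a fully irreducible $\theta$, and we may take $\theta^{\pm1}$ rotationless. Apply Lemma \ref{HM} to $\theta$, with $\mathcal F=\emptyset$.

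If $L$ is not carried by $\Ana$, then, being closed and invariant, it contains $\Lambda^+_\theta$ or $\Lambda^-_\theta$, and so equals one of them. By Lemma \ref{iwip}(2), $\phi$ and $\psi$ then have a common power, which is excluded. So $L$ is a circuit fixed by $\theta$, and Lemma \ref{iwip}(3) applies. The smallest free factor carrying $L$ is $\theta$-invariant, so $L$ is not simple.
\end{proof}

From now on $\phi_1,\dots,\phi_k$ are pairwise independent. For $i\neq j$, no $L\in\M(\phi_j)$ is periodic under $\phi_i$, by Lemmas \ref{limits} and \ref{common}. So Theorem \ref{WAT}, applied to $\phi_i$, gives a segment $p(L,i)$ and a circuit $z(L,i)$. Fix $r$ so that, for all such $L$ and $i$, every segment of $L$ of length $r$ contains $p(L,i)$. A segment of length $r$ of a member of $\M(\phi_j)$ will be called a \emph{$j$-marker}.

For $i\neq j$, let $\mathcal S_{ij}$ consist of all simple lines, together with the short circuits that are not periodic under both $\phi_i$ and $\phi_j$.

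\begin{proposition}\label{pingpong}
There is $R$ such that for each $K\geq2$ there is $M$ with the following properties, for all $i\neq j$.
\begin{enumerate}
\item If $q$ is a $j$-marker and $|m|\geq M$, then $(\phi_i^m)_{\#\#}(q)$ has a subword that contains $K$ disjoint $i$-markers and no marker of any other index.
\item Let $\xi=\phi_{i_n}^{m_n}\cdots\phi_{i_1}^{m_1}$ be as in Theorem \ref{main}, with $i_1\neq j$. If a circuit $c$ contains a $j$-marker, then $|\xi(c)|\geq K^n$.
\item For each segment $q$ of $\mathcal S_{ij}$ of length $R$ there is $h\in\{i,j\}$ such that $(\phi_h^m)_{\#\#}(q)$ contains an $h$-marker for all $|m|\geq M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $K$ exceeds the lengths of all the $z(L,i)$. By Theorem \ref{WAT}, for large $M$ the word $(\phi_i^m)_{\#\#}(q)$ contains a period of some $\phi_i^m(z(L,i))$, and this period contains $K$ disjoint $i$-markers.

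This already gives (2). Let $q$ be a $j$-marker on the axis of $c$, and let $\Xi$ be a lift of $\xi$. By Lemma \ref{sharp}, $\Xi_{\#\#}(q)$ contains $K^n$ disjoint markers. The segments $q$ and $c^rq$ are disjoint, so $\Xi_{\#\#}(q)$ is disjoint from its translate by $\Xi(c)^r$. Both lie on the axis of $\Xi(c)$, so $r|\xi(c)|\geq rK^n$.

If $\phi_i^m(z(L,i))$ contained a marker of index other than $i$, then (2) applied to $\phi_i^{-m}$ would give $|z(L,i)|\geq K$. This completes (1).

By Lemmas \ref{white} and \ref{common}, no minimal lamination in the closure of $\mathcal S_{ij}$ is periodic under both $\phi_i$ and $\phi_j$. So every line in this closure contains a segment $p$ supplied by Theorem \ref{WAT} for $\phi_i$ or for $\phi_j$. By compactness, finitely many such $p$ suffice, and there is $R$ such that every segment of $\mathcal S_{ij}$ of length $R$ contains one of them. Increasing $M$ gives (3).
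\end{proof}

Consider a bi-infinite sequence of \emph{syllables} $s_t=\phi_{i_t}^{m_t}$, with $i_t\neq i_{t+1}$ and $|m_t|\geq M$. For a circuit or free factor $X$, define $X_t$ for $t\in\mathbb Z$ by $X_0=X$ and $X_t=s_t(X_{t-1})$. A free factor \emph{contains} a word if a line carried by it does. We say that $X$ is
\begin{itemize}
\item \emph{positive at $t$} if $X_t$ contains an $i_t$-marker;
\item \emph{negative at $t$} if $X_t$ contains an $i_{t+1}$-marker.
\end{itemize}
Reversing the sequence and inverting the syllables interchanges these notions. Proposition \ref{pingpong} translates as follows.

\begin{corollary}\label{signs}
\begin{enumerate}
\item If $X$ is positive at $t$, it is positive at all later times. If it is negative at $t$, it is negative at all earlier times.
\item If a circuit $X$ is positive at $t$, then $|X_{t+n}|\geq K^n$ for $n\geq1$. If it is negative at $t$, then $|X_{t-n}|\geq K^n$.
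\item Let $q$ be a segment of $\mathcal S_{i_ti_{t+1}}$ of length $R$. Either every $X$ for which $X_t$ contains $q$ is negative at $t-1$, or every such $X$ is positive at $t+1$.
\end{enumerate}
\end{corollary}

\section{Proof of main theorem}

\textbf{Stallings graphs.} A free factor $A$ is represented by a core graph immersed in the rose \cite{St83}. The \emph{volume} of $A$ is the number of edges of this graph. Only finitely many free factors have a given volume. A \emph{natural edge} of a core graph is a maximal arc whose interior vertices have valence two; a circle counts as one natural edge. A core graph of rank at most $N$ has fewer than $3N$ natural edges. Removing a natural edge leaves components of smaller rank.

We keep the constants $r$ and $R$ of Section \ref{pp}.

\begin{lemma}\label{descent}
Given $V$, the following holds if $M$ is large enough. Let $z$ be a circuit such that $z_t$ is carried by a proper free factor of volume at most $V$. Then $z$ is negative at $t-2N$ and positive at $t+2N$.
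\end{lemma}

\begin{proof}
We define $V=V_0\leq V_1\leq\dots\leq V_{2N}$. Given $V_j$, choose in each proper free factor $A$ of volume at most $V_j$ a circuit $c_A$ that is carried by no proper free factor of $A$. By Lemma \ref{limits} there is $R_j$ such that every subword of length $R_j$ of every $\phi_i^m(c_A)$ contains an $i$-marker. Put $V_{j+1}=\max(V_j,3NR_j)$.

Take $M$ so large that, whenever $A$ and $\phi_i^m(A)$ both have volume at most $V_{2N}$ and $|m|\geq M$, the factor $A$ is $\phi_i$-periodic. This is possible because there are finitely many such factors, and an infinite orbit visits each at most once.

Suppose $z$ is not negative at $t-2N$, and hence at no later time. For $0\leq j\leq2N$ we construct a proper free factor $A^j$ of volume at most $V_j$ that carries $z_{t-j}$. The factor $A^0$ is given. Given $A^j$, let $A'=s_{t-j}^{-1}(A^j)$. The circuit $s_{t-j}^{-1}(c_{A^j})$ crosses every natural edge of the graph of $A'$. So each natural edge of length at least $R_j$ contains an $i_{t-j}$-marker, and $z_{t-j-1}$ avoids it. Remove these edges, and let $A^{j+1}$ be the fundamental group of the component that carries $z_{t-j-1}$. Its volume is at most $3NR_j$.

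Either the rank drops at this step, or $A^{j+1}=A'$. In the second case $A^j$ and $A^{j+1}$ are periodic under $\phi_{i_{t-j}}$. By independence, this cannot happen at two consecutive steps. So the rank drops at least $N$ times, which is impossible. The statement about positivity is symmetric.
\end{proof}

\begin{lemma}\label{fold}
Let $A$ be a proper free factor and let $B\geq N$. There is a core graph $\Gamma$ with $B$ or $B+1$ edges, and a homotopy equivalence from $\Gamma$ to the rose taking edges to edges, such that every line carried by $A$ lifts to $\Gamma$.
\end{lemma}

\begin{proof}
Attach to the graph of $A$ loops that spell a basis of a complementary factor. Insert cancelling pairs in these words so that there are more than $B$ edges in total. Now perform Stallings folds, deleting after each fold the vertex of valence one that it may create, together with its edge. Each step is a homotopy equivalence and lowers the number of edges by one or two. Lines of $A$ are immersed in the rose, so they lift at every stage. The process ends at the rose, so some stage has $B$ or $B+1$ edges.
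\end{proof}

We now fix the constants. Let
\[
B=6NR,\qquad K=(2N)^r(2B+2)+1,
\]
and let $M$ satisfy Proposition \ref{pingpong} for this $K$ and Lemma \ref{descent} for $V=B+1$.

\begin{proposition}\label{key}
No proper free factor is positive at $t-2N-1$ and negative at $t+2N+1$.
\end{proposition}

\begin{proof}
Suppose $A$ is such a factor, and let $\Gamma$ be given by Lemma \ref{fold} for $A_t$. We first construct a circuit $z^+$ such that
\begin{itemize}
\item $z^+$ is not negative at $t-2N$;
\item $z^+_t$ is the image of an immersed circuit in $\Gamma$, and has a period that is a segment of a line of $A_t$.
\end{itemize}

Put $t_1=t-2N$. By Proposition \ref{pingpong}(1), some line $\lambda\subset T$ of $A_{t_1}$ has a segment $w$ that contains $K$ disjoint $i_{t_1}$-markers and no $i_{t_1+1}$-marker. Let $\Xi$ be a lift of $s_t\cdots s_{t_1+1}$. Orient $\lambda$, and fix a lift to $\Gamma$ of the line $\Xi(\lambda)$.

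For every $i_{t_1}$-marker $q\subset T$, the segment $\Xi_{\#\#}(q)$ is nonempty. Choose an edge $\epsilon(q)$ in it for each oriented $q$, so that $\epsilon(gq)=\Xi(g)\epsilon(q)$. By the choice of $K$, two of the $K$ markers in $w$ spell the same word, and have chosen edges that lift to the same oriented edge of $\Gamma$. Call them $q$ and $gq$, in this order along $\lambda$.

The axis of $g$ contains the segment of $\lambda$ from the beginning of $q$ to the end of $gq$. Since $q$ has length $r$, every segment of the circuit $[g]$ of length $r$ occurs in $w$. Define $z^+$ by $z^+_{t_1}=[g]$. Then $z^+$ is not negative at $t_1$.

The edges $\epsilon(q)$ and $\Xi(g)\epsilon(q)$ lie both on $\Xi(\lambda)$ and on the axis of $\Xi(g)$. So the segment of $\Xi(\lambda)$ between their initial points is a period of $z^+_t$. Its lift to $\Gamma$ closes up to an immersed circuit, as required.

Symmetrically, there is a circuit $z^-$ that is not positive at $t+2N$ and has the second property above.

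The graph $\Gamma$ has a natural edge $e$ of length at least $2R$. Suppose both circuits cross $e$. The label of $e$ is then a subword of $z^+_t$, so it is made of at most two segments of a line of $A_t$. Hence some segment of a simple line, of length $R$, occurs in both $z^+_t$ and $z^-_t$. By Corollary \ref{signs}(3), either $z^+$ is negative at $t-1$ or $z^-$ is positive at $t+1$. Both are excluded by Corollary \ref{signs}(1).

So one of the two circuits lies in a component of the complement of $e$. The fundamental group of that component is a proper free factor, and folding shows that its volume is at most $B+1$. By Lemma \ref{descent}, the circuit is negative at $t-2N$ and positive at $t+2N$. This contradicts its construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend the syllables $s_1,\dots,s_n$ of $\xi$ to a bi-infinite sequence as in Section \ref{pp}. For a vertex $A$ of $\FF$, put
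\[
b(A)=\inf\{t : A\text{ is positive at }t\}.
\]
Let $A'<A$ be adjacent vertices. Clearly $b(A)\leq b(A')$. If $t<b(A')$, then Corollary \ref{signs}(3), applied at time $t-1$, shows that $A'$ is negative at $t-2$. So $A$ is negative at $t-2$ as well, and by Proposition \ref{key} it is not positive at $t-4N-4$. Therefore
\[
b(A)\leq b(A')\leq b(A)+4N+4 .
\]

The generator of $A_*$ has length one. By Corollary \ref{signs}(2), $A_*$ is neither positive at $-1$ nor negative at $1$. By Corollary \ref{signs}(3), it is positive at $3$. So $0\leq b(A_*)\leq3$. Since $\FF$ is connected, $b$ is finite everywhere and $(4N+4)$-Lipschitz. The factor $\xi^{-1}A_*$ equals $A_*$ at time $n$, so the same argument gives $n\leq b(\xi^{-1}A_*)\leq n+3$. This proves (1).

Under the hypothesis of (2), $\xi^j$ is a product of $jn$ syllables of the same form. So (1) gives the bound on the translation length. In particular $\xi$ has no periodic vertex in $\FF$, which means that it is fully irreducible.

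For (3), extend the syllables periodically, and suppose that $\xi$ is not hyperbolic. By Lemma \ref{iwip}(3), it has a periodic circuit $z$ that is short. All the $z_t$ are short, and their lengths are bounded. By Corollary \ref{signs}(2), $z$ is never positive or negative. By Corollary \ref{signs}(3), $z_t\notin\mathcal S_{i_ti_{t+1}}$ for every $t$. So $z_t$ is periodic under both $\phi_{i_t}$ and $\phi_{i_{t+1}}$.

Finally, every nontrivial reduced word in $\phi_1^{m_1},\dots,\phi_k^{m_k}$ is conjugate either to a nonzero power of one $\phi_i$ or to a product as in (2). In both cases it is nontrivial in $\Out(\F)$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{main} gives (a)$\Rightarrow$(b) in both versions, and (b)$\Rightarrow$(c) is trivial. Assume (c). Then $\phi^m$ and $\psi^n$ form a free basis, so $\phi$ and $\psi$ have infinite order and no common power. A free factor or conjugacy class that is periodic under both would be fixed by $\phi^{mq}\psi^{nq}$ for some $q\geq1$. That element is not conjugate in $\langle\phi^m,\psi^n\rangle$ to a power of a generator, so (a) holds in both versions.
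\end{proof}

In particular, a fully irreducible element can be paired with \emph{any} element of infinite order with which it has no common power. By Lemma \ref{common}, hyperbolicity can fail only when $\phi$ and $\psi$ have powers that fix the boundary of a common surface with one boundary component.

\begin{corollary}\label{cc}
In the setting of Theorem \ref{main}, let $\mathcal G=\langle\phi_1^{m_1},\dots,\phi_k^{m_k}\rangle$ with all $|m_i|\geq M$.
\begin{enumerate}
\item Suppose no $\phi_i$ is fully irreducible. Give $\mathcal G$ the word metric of the generating set $\bigcup_i\langle\phi_i^{m_i}\rangle$. Then the orbit map $\mathcal G\to\FF$ is a quasi-isometric embedding.
\item Let $Q<\mathcal G$ be finitely generated, with no nontrivial element conjugate in $\mathcal G$ into any $\langle\phi_i^{m_i}\rangle$. Then the orbit map $Q\to\FF$ is a quasi-isometric embedding. If no two of the $\phi_i$ have a common periodic conjugacy class, then the preimage of $Q$ in $\Aut(\F)$ is a hyperbolic group.
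\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the lower bound is Theorem \ref{main}(1). The upper bound holds because each $\phi_i$ has bounded orbits in $\FF$.

In (2), $Q$ acts freely on the Bass--Serre tree of the free product $\mathcal G$, and cocompactly on its minimal subtree. So word length in $Q$ is comparable to the number of syllables, and Theorem \ref{main}(1) applies. Under the last hypothesis, every nontrivial element of $Q$ is hyperbolic by Theorem \ref{main}(3). Dowdall--Taylor \cite{DT18} proved that a finitely generated subgroup with these two properties has hyperbolic preimage in $\Aut(\F)$.
\end{proof}

\textbf{Example.} Let $x_1,\dots,x_N$ be a basis, and define
\[
\phi:\ x_i\mapsto x_ix_{i+1}\ (i<N),\ \ x_N\mapsto x_N;\qquad
\psi:\ x_i\mapsto x_ix_{i-1}\ (i>1),\ \ x_1\mapsto x_1 .
\]
Both grow polynomially of degree $N-1\geq2$. So they have no attracting laminations, and they are not Dehn twists.

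On rational homology, every nonzero power of $\phi$ or $\psi$ is a single unipotent Jordan block. The nonzero invariant subspaces are the spans of $x_j,\dots,x_N$ for $\phi$, and of $x_1,\dots,x_j$ for $\psi$. No proper one is common to both, so $\phi$ and $\psi$ are independent.

If they had a common periodic conjugacy class, then by Lemma \ref{common} and the Dehn--Nielsen--Baer theorem a power of $\phi$ would be induced by a surface homeomorphism. This is impossible, because surface homeomorphisms grow exponentially or at most linearly.

Hence for all large $m,n$ the group $\langle\phi^m,\psi^n\rangle$ is free of rank two. Each of its elements that is not conjugate to a power of a generator is fully irreducible and hyperbolic, and its coned-off Cayley graph embeds quasi-isometrically in $\FF$.

\begin{thebibliography}{99}

\bibitem{ABD} T. Aougab, H. Bray, S. Dowdall, H. Hoganson, S. Maloni and B. Whitfield, \emph{Constructing reducibly geometrically finite subgroups of the mapping class group}, arXiv:2501.13234.

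\bibitem{Be19} E. A. Bering IV, \emph{Uniform independence for Dehn twist automorphisms of a free group}, Proc. Lond. Math. Soc. 118 (2019).

\bibitem{BF14} M. Bestvina and M. Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014), 104--155.

\bibitem{BFH97} M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

\bibitem{BFH00} M. Bestvina, M. Feighn and M. Handel, \emph{The Tits alternative for $\Out(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. 151 (2000), 517--623.

\bibitem{BH92} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem{CP10} M. Clay and A. Pettet, \emph{Twisting out fully irreducible automorphisms}, Geom. Funct. Anal. 20 (2010), 657--689.

\bibitem{DT18} S. Dowdall and S. J. Taylor, \emph{Hyperbolic extensions of free groups}, Geom. Topol. 22 (2018), 517--570.

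\bibitem{FH11} M. Feighn and M. Handel, \emph{The recognition theorem for $\Out(F_n)$}, Groups Geom. Dyn. 5 (2011), 39--106.

\bibitem{Gh13} P. Ghosh, \emph{Applications of weak attraction theory in $\Out(F_n)$}, arXiv:1306.6049.

\bibitem{Gh18} P. Ghosh, \emph{Relatively irreducible free subgroups in $\Out(\mathbb F)$}, arXiv:1802.05705.

\bibitem{GG} P. Ghosh and F. G\"ultepe, \emph{Geometry of extensions of free groups via automorphisms with fixed points on the complex of free factors}, arXiv:2404.19058.

\bibitem{Gu} F. G\"ultepe, \emph{Fully irreducible automorphisms of the free group via Dehn twisting in $\sharp_k(S^2\times S^1)$}, arXiv:1411.7668.

\bibitem{HM20} M. Handel and L. Mosher, \emph{Subgroup decomposition in $\Out(F_n)$}, Mem. Amer. Math. Soc. 264 (2020). Part III is arXiv:1306.4712.

\bibitem{Ho16} C. Horbez, \emph{A short proof of Handel and Mosher's alternative for subgroups of $\Out(F_N)$}, Groups Geom. Dyn. 10 (2016), 709--721.

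\bibitem{KL10} I. Kapovich and M. Lustig, \emph{Ping-pong and Outer space}, J. Topol. Anal. 2 (2010), 173--201.

\bibitem{MM99} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{Seo} D. Seo, \emph{Dynamics of Dehn twists in the outer automorphism group of a free group}, arXiv:2511.15063.

\bibitem{St83} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{St99} J. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric group theory down under, de Gruyter, 1999, 317--330.

\bibitem{Ta14} S. J. Taylor, \emph{A note on subfactor projections}, Algebr. Geom. Topol. 14 (2014), 805--821.

\end{thebibliography}

\end{document}
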